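# The Hardness of Low-Crossing Partitions without Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoušek's partition theorem splits any $n$ points in the plane into $t$ parts of about equal size so that every line crosses $O(\sqrt t)$ parts. For matchings, the case $t=n/2$, coordinates are not needed: fast algorithms work from the incidence matrix alone. Recent work seeks such algorithms for all $t$, on set systems whose subsets are all promised to have good partitions.

We show that, under average-case hardness assumptions, these algorithms do not exist. Assuming sparse learning parity with noise (LPN), no polynomial-time algorithm finds a partition with crossing number below $t^{2/3}/2$ from the incidence matrix of planar points and unions of $O(1)$ triangles. Assuming the Reed–Solomon analogue of sparse LPN, the exponent $2/3$ can be replaced by $1-\varepsilon$, for abstract set systems in which every subset has partitions with crossing number $O_\varepsilon(\sqrt t)$. Both results hold for every prescribed $t$ up to a fixed power of $n$, and both exponents are sharp for the class of layered set systems that we use.

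The proof turns noisy linear equations into a planar point set whose coordinates depend on the secret. If the equations are random, the same construction gives a set system with no good partition.

## 1 Introduction

A set system $(X,\mathcal S)$ consists of a set $X$ of $n$ elements and an indexed family $\mathcal S$ of $m$ subsets of $X$, called *ranges*. A range *crosses* $P\subseteq X$ if it contains some but not all elements of $P$. A *balanced $t$-partition* has $t$ parts whose sizes differ by at most one. Its *crossing number* is the largest number of parts crossed by one range.

The following theorem is the basis of partition trees and of simplex range searching.

**Theorem A** ([Mat92]). *Let $P$ be a finite planar point set in general position, and let $1\le\lambda\le|P|$ be an integer. Then $P$ can be partitioned into classes of size between $\lambda$ and $2\lambda$ so that, for every line, only $O(\sqrt{|P|/\lambda})$ classes have points on both sides of it.*

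Such partitions can be computed quickly from coordinates [Mat92, Cha12]. For parts of size two, geometry can be dispensed with. Suppose that the dual shatter function is $O(j^d)$, that is, any $j$ ranges split $X$ into $O(j^d)$ classes. Then matchings and spanning paths with crossing number $\tilde O(n^{1-1/d})$ exist [CW89]. Csikós and Mustafa [CM26] compute them from the incidence matrix in expected time $\tilde O(mn+n^2)$; see also [CM21, DK26].

Much less is known for larger parts. The method of [CM26] gives crossing number $\tilde O(n/t^{1/d})$, and cutting a spanning path into $t$ pieces gives $\tilde O(n^{1-1/d})$. For $d=2$ and $t\le\sqrt n$, neither beats the trivial bound $t$. A bound on the dual shatter function cannot help here, since projective planes have no good partitions in this range [AHW87].

Csikós, Louvet and Mustafa [CLM25] therefore proposed to assume that good partitions exist hereditarily. We state their condition for the planar exponent. We also allow a constant factor, which is needed already for half-planes and $t=2$.

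**Definition.** A set system is *$C$-partitionable* if every $Y\subseteq X$ has, for every $t\le|Y|$, a balanced $t$-partition with crossing number at most $C\sqrt t$.

They gave a greedy algorithm that performs well in experiments. They proved that it attains crossing number $O(\ln m+\sqrt t\ln t)$ provided that its greedy step never gets stuck. This leaves the main question open: *if good partitions exist hereditarily, can one be found efficiently without geometry?*

Three comments place the question in context.

- **Input model.** The algorithm receives the whole incidence matrix and may take any polynomial time. Our lower bounds thus also apply to the membership oracle model of [CM26].
- **Recovering coordinates.** Deciding whether an incidence matrix has a geometric realization is $\exists\mathbb R$-complete for several families of ranges [BEK+23]. This does not answer the question, since a partition might be found without a realization.
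- **Planted dense subsets.** Deriving the hardness of dense subgraph problems from random constraints goes back to Feige [Fei02]; see [Ale03], and [Kho06] for a worst-case analogue. Linear codes were used to enlarge the corresponding integrality gaps [Tul09, BCG+12]. We borrow their use of variable–value pairs as vertices. These works plant structure at one scale, whereas we need it at every scale and in every subset.

## 2 Our Results

If $\mathrm P=\mathrm{NP}$, optimal partitions can be computed efficiently, so some hypothesis is necessary. Fix a prime $p$, put $k=p+1$, and let
$$g_i=(1,i-1)\quad(1\le i\le p),\qquad g_k=(0,1).$$
A *sample* is a pair $(a,b)\in[N]^k\times\mathbb Z_p^k$. *Uniform* samples are independent and uniformly distributed. *Planted* samples with noise rate $\eta$ share a uniformly random secret $s:[k]\times[N]\to\mathbb Z_p$. Each is drawn independently as
$$b_i=s(i,a_i)+\langle g_i,w\rangle+e_i\qquad(i\in[k]).\tag{1}$$
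Here $a\in[N]^k$ and $w\in\mathbb Z_p^2$ are uniform. The noise $e$ is $0$ with probability $1-\eta$ and uniform in $\mathbb Z_p^k$ otherwise.

**Hypothesis $\mathrm H_p$.** *There is $\delta\in(0,1/2)$ such that every randomized polynomial-time algorithm has advantage $o(1/\log N)$ in distinguishing $\lfloor N^{1+\delta}\rfloor$ planted samples with noise rate $N^{-\delta}$ from uniform samples.*

For $p=2$, the vector $b$ is uniform subject to one noisy parity equation in three secret bits. Hence $\mathrm H_2$ follows from the hardness of sparse LPN with three variables per equation, some polynomial stretch and some inverse-polynomial noise rate. To see this, keep the equations with one variable in each third of the secret, decrease $\delta$, and add noise. Sparse LPN goes back to [Ale03], and versions with such parameters underlie [ABW10, RVV24]; see [BBTV25] for an overview.

For $p>2$, the parity code is replaced by the Reed–Solomon code of dimension two. This hypothesis is less studied. The code is pairwise independent, so the associated refutation problem is hard for the sum-of-squares hierarchy [Tul09, KMOW17].

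Call a set system *$k$-layered* if $\mathcal S$ consists of $k$ layers $\mathcal S_1,\dots,\mathcal S_k$, each of which is a partition of $X$ (empty ranges are allowed). Below, $t=t(n)$ is any polynomial-time computable function with $2\le t\le n^\alpha$ for large $n$. An algorithm *finds* an object if it does so with probability at least $2/3$ on all sufficiently large inputs of the stated kind.

**Theorem 1.** *Assume $\mathrm H_2$. There are constants $c,C,\alpha>0$ such that no randomized polynomial-time algorithm finds a balanced $t$-partition with crossing number less than $t^{2/3}/2$, given the incidence matrix of $n$ points in the plane and $m\le n$ unions of at most $c$ triangles. This holds even if the system is $C$-partitionable and $3$-layered, and the layers are given.*

**Theorem 2.** *Assume $\mathrm H_p$, and let $k=p+1$. There are constants $C,\alpha>0$ such that no randomized polynomial-time algorithm finds a balanced $t$-partition with crossing number less than $t^{1-1/k}/2$, given a $C$-partitionable $k$-layered set system with $m\le n$, together with its layers.*

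Both exponents are optimal for layered systems, by the usual analysis of $k$-d trees.

**Proposition 3.** *Given a $k$-layered set system and its layers, a balanced $t$-partition with crossing number $O(t^{1-1/k})$ can be computed in polynomial time.*

So on layered systems, the promise that partitions with crossing number $O(\sqrt t)$ exist improves what can be computed by at most a constant factor.

**Remarks.**

- A $C$-partitionable system has dual shatter function $O(C^2j^2)$. Indeed, take one element from each of the $z$ classes defined by $j$ ranges, and form $\lfloor z/2\rfloor$ balanced parts. Every part is crossed by one of these ranges, so $\lfloor z/2\rfloor\le jC\sqrt{\lfloor z/2\rfloor}$. Thus [CM26] computes matchings with crossing number $\tilde O(\sqrt n)$ on all our hard instances.
- The proofs apply unchanged to partitions into $t$ parts of size at least $n/(2t)$, which covers the convention of [CLM25].
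- The exponent $\alpha$ is small, and the instances of Theorem 2 are not shown to be planar. We leave open the exponent $1-\varepsilon$ for planar instances, and the case in which every range is a single half-space.

### 2.1 Algorithmic Consequences

The table summarizes the gaps between existence and computation.

| Problem | Exists | Hard to find | Hypothesis |
|---|---|---|---|
| $t$-partition, planar system | $O(\sqrt t)$ | $<t^{2/3}/2$ | $\mathrm H_2$ |
| $t$-partition, partitionable system | $O_\varepsilon(\sqrt t)$ | $t^{1-\varepsilon}n^{o(1)}$ | all $\mathrm H_p$ |
| $(1/r)$-cutting, planar system | $O(r^2)$ cells | $<r^3/2$ cells | $\mathrm H_2$ |

**General partitioning algorithms.** The conditional guarantee of [CLM25] cannot be made unconditional on partitionable systems, by their algorithm or by any other efficient one.

**Corollary 4.** *Under $\mathrm H_2$, there is $C$ such that no randomized polynomial-time algorithm attains crossing number $O(\ln m+\sqrt t\ln t)$ for all $t$ on $C$-partitionable systems. If $\mathrm H_p$ holds for all primes $p$, then for every $\varepsilon>0$ there is $C$ for which the same is true of the bound $t^{1-\varepsilon}(mn)^{o(1)}$.*

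**Cuttings.** A *$(1/r)$-cutting* of a set system is a partition of $X$ into cells of arbitrary sizes, each crossed by at most $m/r$ ranges. By the cutting lemma [CF90], the systems of Theorem 1 have $(1/r)$-cuttings with $O(r^2)$ cells.

**Corollary 5.** *Assume $\mathrm H_2$, and let $r=r(n)\le n^{\alpha/3}$ be a polynomial-time computable positive integer. No randomized polynomial-time algorithm finds a $(1/r)$-cutting with fewer than $r^3/2$ cells for the inputs of Theorem 1.*

**Organisation.** Section 3 describes the reductions, and Section 4 proves Theorems 1 and 2. Proposition 3 and the corollaries are proved in the Appendix.

## 3 The Reductions

We read equation (1) geometrically. The hidden vector $w$ is a point of a grid on the torus, and it lies on one line $\langle g_i,w\rangle=z$ of each of $k$ directions. A noiseless sample reports these $k$ lines, but shifts the name of each by a secret value. Thus the triple $(i,a,y)$ is an *alias* for the line $\langle g_i,w\rangle=y-s(i,a)$. The aliases will be our ranges.

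A grid of constant size gives structure at only one scale, so we first pass to the modulus $q=p^h$. Planted samples modulo $q$ are given by (1), with $s$ and $w$ uniform over $\mathbb Z_q$ and with noise
$$e=\sum_{l=0}^{h-1}p^le^{(l)}.$$
The $e^{(l)}\in\{0,\dots,p-1\}^k$ are independent copies of the noise modulo $p$. A sample is *clean* if $e=0$, and *noisy* otherwise. It is noisy with probability at most $h\eta$. From now on $\eta=N^{-\delta}$, and $(a^j,b^j)$ denotes the $j$-th sample.

In the first reduction, every sample becomes one element.

> **Algorithm 1: SampleSystem** (for Theorem 2)
>
> 1. Let $q$ be the least power of $p$ with $q\ge N^{\delta/2}$. Put $B=\lceil N^{\delta/4}\rceil$ and $M=BNq$.
> 2. Take $M$ samples modulo $q$, and put $X=[M]$.
> 3. Let $\mathcal S_i$ consist of the ranges $R(i,a,y)=\{j: a^j_i=a,\ b^j_i=y\}$, for $a\in[N]$ and $y\in\mathbb Z_q$.

Here each line has $N$ aliases. This is harmless for partitionability, but it prevents a faithful drawing. The second reduction keeps so few aliases that each line retains only $O(1)$ of them. To keep enough elements, it uses all $q^2$ translates of every sample.

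> **Algorithm 2: PlanarSystem** (for Theorem 1; $p=2$, $k=3$)
>
> 1. Let $q$ be the least power of $2$ with $q\ge N^{20}$. Put $B=\lceil N^{\delta/2}\rceil$, $M=BN$ and $\rho=N^{-2}$.
> 2. Take $M$ samples modulo $q$, and put $\beta_j=b^j_1-b^j_2+b^j_3$.
> 3. For all $i\in[3]$ and $a\in[N]$, form $A_{i,a}\subseteq\mathbb Z_q$ by keeping each residue independently with probability $\rho$.
> 4. Put $X=\{(j,y_1,y_2,y_3): y_i\in A_{i,a^j_i}\text{ for all }i,\ y_1+y_2+y_3=\beta_j\}$.
> 5. Let $\mathcal S_i$ consist of the ranges $R(i,a,y)=\{(j,y_1,y_2,y_3)\in X: a^j_i=a,\ y_i=y\}$, for $a\in[N]$ and $y\in A_{i,a}$.

Both algorithms run in polynomial time and output $k$-layered systems. For large $N$ they use at most $N^{1+\delta}$ samples, and $h=O(\log N)$.

## 4 Proof of Theorems 1 and 2

The proof rests on three general properties and on one lemma for each algorithm. We state these first and prove them afterwards. Asymptotic statements refer to $N\to\infty$, with $p$ and $\delta$ fixed.

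The first property says that the larger modulus needs no new hypothesis.

**Property 1.** *If planted and uniform samples modulo $p^h$ can be distinguished with advantage $\gamma$, then planted and uniform samples modulo $p$ can be distinguished with advantage $\gamma/h$, with the same number of samples and polynomial overhead.*

The second gives good partitions in the planted case. A *$K$-sketch* of a $k$-layered system consists of a set $X'\subseteq X$, a map $\ell:X'\to\mathbb R^2$ and $k$ distinct directions, such that every $R\in\mathcal S_i$ satisfies:

- (a) $|R\setminus X'|\le K$;
- (b) $\ell(R\cap X')$ is covered by $K$ lines of the $i$-th direction;
- (c) at most $K$ elements of $R\cap X'$ have the same image.

**Property 2.** *A system with a $K$-sketch is $O(K^2)$-partitionable.*

The third excludes good partitions in the uniform case. For $U=(U_1,\dots,U_k)$ with $U_i\subseteq\mathcal S_i$, let $n(U)$ be the number of elements whose range in layer $i$ belongs to $U_i$ for every $i$. The system is *$\tau$-mixing* if every range has at most $\tau n$ elements and, for every $U$,
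$$\frac{n(U)}n\le\prod_{i=1}^k\frac{|U_i|}{|\mathcal S_i|}+\tau .$$

**Property 3.** *In a $\tau$-mixing system, any $t\le 1/(4\tau)$ disjoint sets of size at least $n/(2t)$ have crossing number at least $t^{1-1/k}/2$.*

**Lemma 6.** *There is a constant $K$ such that, with probability $1-o(1)$, the output of* SampleSystem *satisfies $\max\{m,N\}\le n\le N^{42}$ and*

1. *is $O(N^{-\delta/24})$-mixing, if the samples are uniform;*
2. *has a $K$-sketch, if the samples are planted.*

**Lemma 7.** *The same statement holds for* PlanarSystem. *Moreover, with probability $1-o(1)$, all its layers have size $(1\pm o(1))m/3$, and in the planted case it is induced on a planar point set by unions of at most $K$ triangles.*

**Proof of Theorems 1 and 2.** Put $\alpha=\delta/1100$ and $c=K$, and take $C=O(K^2)$ from Property 2. Suppose that an algorithm $\mathcal A$ contradicts one of the theorems.

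Given samples modulo $q$, build the corresponding set system and run $\mathcal A$, stopping it at its polynomial time bound. Answer "planted" exactly when it returns a balanced $t$-partition with crossing number less than $t^{1-1/k}/2$.

*Planted samples.* With probability $1-o(1)$ the system is a valid input for $\mathcal A$, by Lemma 6 or 7 and Property 2. So we answer "planted" with probability at least $2/3-o(1)$.

*Uniform samples.* With probability $1-o(1)$ the system is $\tau$-mixing with $\tau=O(N^{-\delta/24})$, and $t\le N^{42\delta/1100}=o(1/\tau)$. Every part of a balanced $t$-partition has at least $\lfloor n/t\rfloor\ge n/(2t)$ elements. By Property 3, we answer "planted" with probability $o(1)$.

The advantage is therefore at least $1/2$ for large $N$. Property 1 gives advantage $\Omega(1/\log N)$ modulo $p$, contradicting $\mathrm H_p$. ∎

### 4.1 Proof of Property 1

We use a hybrid argument over the digits. Represent residues modulo $p$ by $0,\dots,p-1$. For $0\le l<h$, take independent copies $s^{(l)},w^{(l)},e^{(l)}$ of the variables in (1). Define the integer vector $v^{(l)}$ by
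$$v^{(l)}_i=s^{(l)}(i,a_i)+\langle g_i,w^{(l)}\rangle+e^{(l)}_i .$$
The secrets are shared by all samples, while $a$, $w^{(l)}$ and $e^{(l)}$ are fresh for each sample. Let $D_l$ be the distribution in which every sample has
$$b=\sum_{l'<l}p^{l'}v^{(l')}+p^lu\pmod q,$$
with a fresh uniform $u\in\mathbb Z_q^k$. Then $D_0$ is uniform and $D_h$ is planted modulo $q$.

Given samples $(a,b')$ modulo $p$, choose $l\in\{0,\dots,h-1\}$ uniformly. Generate the variables with $l'<l$ ourselves, and replace each $b'$ by
$$\sum_{l'<l}p^{l'}v^{(l')}+p^lb'+p^{l+1}u\pmod q.$$
If $b'$ is uniform, then $b'+pu$ is uniform modulo $q$, and we obtain $D_l$. If $b'$ is planted, then $b'=v^{(l)}-pz$ for an integer vector $z$. Since $u-z$ is uniform and independent of the other variables, we obtain $D_{l+1}$. Averaging over $l$ gives advantage $\gamma/h$. ∎

### 4.2 Proof of Property 2

Fix $Y\subseteq X$ and $t\le|Y|$, and put $\lambda=\lceil|Y|/t\rceil$. We say that an element *lies on* a line if its image does.

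*Groups.* As long as some line of one of the $k$ directions carries more than $|Y|/\sqrt t$ remaining elements of $Y\cap X'$, remove these elements as a *group*. There are at most $\sqrt t$ groups. Order each group of direction $i$ so that its elements in any one range of $\mathcal S_i$ are consecutive.

*Classes.* Let $Z$ be the set of elements of $Y\cap X'$ that remain. Choose $\varepsilon>0$ so that, for every line $L$ of the $k$ directions through a point of $\ell(Z)$, all points of $\ell(Z)\setminus L$ are at distance more than $2\varepsilon$ from $L$. Move the elements of $Z$ by less than $\varepsilon$ to distinct points in general position, and apply Theorem A with parameter $\lambda$. If $|Z|<\lambda$, use a single class.

Consider such a line $L$. The elements that lay on $L$ are exactly those now within distance $\varepsilon$ of it. So a class containing one of them either consists entirely of such elements, or has points on both sides of a line at distance $\varepsilon$ from $L$. There are at most $|Y|/(\lambda\sqrt t)\le\sqrt t$ classes of the first kind, and $O(\sqrt t)$ of the second. By (b), every range meets $O(K\sqrt t)$ classes.

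*The partition.* List the groups, then the classes, then $Y\setminus X'$. Cut the list into $t$ balanced consecutive blocks. Each block has at least $\lambda/2$ elements, so each class meets at most five blocks.

A block crossed by $R\in\mathcal S_i$ contains an element of $R$. We count these blocks according to where that element is.

- Elements outside $X'$ account for at most $K$ blocks, by (a).
- Elements in classes account for $O(K\sqrt t)$ blocks.
- The line of a group of direction other than $i$ meets the lines of $R$ in at most $K$ points. By (c), such a group accounts for at most $K^2$ blocks.
- In a group of direction $i$, the elements of $R$ form an interval of the list. At most two blocks meet this interval without being contained in it.

The total is $O(K^2\sqrt t)$. ∎

### 4.3 Proof of Property 3

Let $P$ be one of the sets. Let $U_i$ consist of the ranges of $\mathcal S_i$ that meet $P$, and put $\mu_i=|U_i|/|\mathcal S_i|$. All these ranges cross $P$, because $|P|\ge n/(2t)>\tau n$. Since $n(U)\ge|P|$,
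$$\prod_i\mu_i\ge\frac1{2t}-\tau\ge\frac1{4t},\qquad\text{and hence}\qquad\frac1k\sum_i\mu_i\ge(4t)^{-1/k}.$$
Choose a uniformly random layer and a uniformly random range in it. In expectation it crosses at least $t(4t)^{-1/k}\ge t^{1-1/k}/2$ of the sets. ∎

### 4.4 Proof of Lemma 6

We have $m=kNq$ and $n=M=BNq$, so the size bounds hold for large $N$.

*Uniform samples.* Each element chooses its $k$ ranges independently and uniformly. Put $\tau=\sqrt{k/B}=O(N^{-\delta/8})$. For fixed $U$, Hoeffding's inequality shows that the mixing inequality fails with probability at most $e^{-2\tau^2M}=e^{-2kNq}$. There are $2^{kNq}$ choices of $U$.

Since $1/(Nq)\le\tau/2$, a fixed range has more than $\tau M$ elements with probability at most $e^{-kNq/2}$. A union bound completes this case.

*Planted samples.* Condition on the secret. Let $X'$ be the set of clean samples, and map each of them to its vector $w\in\{0,\dots,q-1\}^2$. The clean elements of $R(i,a,y)$ satisfy
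$$\langle g_i,w\rangle\equiv y-s(i,a)\pmod q,\qquad 0\le\langle g_i,w\rangle<pq .$$
They therefore lie on $p$ lines orthogonal to $g_i$. This gives (b).

Each $g_i$ has a coordinate equal to $1$, so $b_i$ is uniform given $a$ and $e$. The number of noisy elements in a fixed range is thus binomial with mean at most $Mh\eta/(Nq)=Bh\eta$. For fixed $i$, $a$ and $w_0$, the number of samples with $a_i=a$ and $w=w_0$ is binomial with mean $M/(Nq^2)=B/q$. Both means are at most $2N^{-\delta/4}$.

A binomial variable with mean $\mu$ is at least $K$ with probability at most $\mu^K$. Take $K=\max\{p,\lceil12/\delta\rceil\}$. Then each of these $O(Nq^2)=O(N^{3/2})$ variables reaches $K$ with probability $O(N^{-3})$. Hence (a) and (c) hold with probability $1-o(1)$. ∎

### 4.5 Proof of Lemma 7

Let $\omega=\exp(2\pi\sqrt{-1}/q)$. For $f:\mathbb Z_q\to\mathbb C$, put $\hat f(\xi)=\mathbb E_y\,f(y)\omega^{-\xi y}$. Norms of Fourier transforms are taken with respect to counting measure.

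Put $\nu_{i,a}=\mathbf 1_{A_{i,a}}/\rho$ and $\zeta=N^{-7}$. We apply Hoeffding's inequality to real and imaginary parts and use $\zeta^2\rho^2q\ge N^2$. With probability $1-o(1)$, this gives
$$|\hat\nu_{i,a}(\xi)-\mathbf 1_{\xi=0}|\le\zeta\qquad\text{for all }i,a,\xi.\tag{2}$$
Assume (2) from now on. It implies that $|\mathcal S_i|=(1\pm\zeta)\rho qN$. By Parseval's identity, it also implies
$$\|\hat f\|_2^2=\mathbb E f^2\le 2N^2\qquad\text{whenever }0\le f\le\nu_{i,a}.\tag{3}$$

For a family $v=(v_{i,a})$ of vectors in $\mathbb C^{q}$, define
$$Z_j(v)=\sum_{\xi}v_{1,a_1^j}(\xi)\,v_{2,a_2^j}(\xi)\,v_{3,a_3^j}(\xi)\,\omega^{\xi\beta_j}.$$
Given $U$, let $f_{i,a}$ be $1/\rho$ times the indicator of $\{y\in A_{i,a}:R(i,a,y)\in U_i\}$. Fourier inversion gives
$$n(U)=\rho^3q^2\sum_{j=1}^MZ_j(\hat f).\tag{4}$$

When $U$ contains all ranges, $f=\nu$. The term $\xi=0$ of $Z_j(\hat\nu)$ is $(1\pm\zeta)^3$. The other terms total at most $2N^2\zeta$ in absolute value, by (2), (3) and Cauchy–Schwarz. So for any samples,
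$$n=\bigl(1\pm O(N^{-5})\bigr)M\rho^3q^2.\tag{5}$$
This gives the size bounds.

#### Planted samples

Put $\sigma_1=s(1,\cdot)$, $\sigma_2=-s(2,\cdot)$ and $\sigma_3=s(3,\cdot)$. Since $g_1-g_2+g_3=0$, every clean sample satisfies
$$\beta_j=\sigma_1(a_1^j)+\sigma_2(a_2^j)+\sigma_3(a_3^j).$$
Call $y-\sigma_i(a)$ the *label* of $R(i,a,y)$. The three labels of an element from a clean sample sum to zero.

Let $K_1=\lceil6/\delta\rceil$. The following hold with probability $1-o(1)$.

1. The triples $a^j$ are distinct. This is because $M^2/N^3=o(1)$.
2. Each pair $(i,a)$ occurs in at most $K_1$ noisy samples. Each of these $3N$ counts is binomial with mean at most $Bh\eta\le N^{-\delta/3}$.
3. At most $20$ ranges of a layer share a label. Each of these $3q\le6N^{20}$ counts is binomial with mean $N\rho=1/N$, so it reaches $21$ with probability at most $N^{-21}$.

Colour each layer with $20$ colours so that ranges with equal labels get different colours.

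Identify $\mathbb Z_q$ with $\{0,\dots,q-1\}$. In the square $[0,q-1]^2$ with coordinates $(u,v)$, define
$$L_1(z)=\{u=z\},\qquad L_2(z)=\{v=z\},\qquad L_3(z)=\{u+v+z\in q\mathbb Z\}.$$
Each consists of at most two parallel segments. Represent a triple $(z_1,z_2,z_3)$ with sum zero by the point $(z_1,z_2)$. This point lies on $L_i(z)$ if and only if $z=z_i$.

Take disjoint translates of the square, one for each of the $20^3$ triples of colours and one for each noisy sample.

- *Clean samples.* Place each element in the square given by the colours of its three ranges, at the point that represents their labels. Draw a range of layer $i$ with label $z$ as $L_i(z)$ in the $400$ squares whose $i$-th colour is its own.
- *A noisy sample $j$.* In its square, place $(j,y_1,y_2,y_3)$ at the point that represents $(y_1,y_2,y_3-\beta_j)$. There, draw $R(i,a_i^j,y)$ as $L_i(y)$ for $i=1,2$, and as $L_3(y-\beta_j)$ for $i=3$.

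In every square, distinct ranges of one layer are drawn with distinct arguments of $L_i$. Hence an element lies on the drawing of a range exactly when it belongs to that range. Two elements at the same point have the same three ranges, so they are equal by item 1.

By item 2, each range is drawn with at most $K=2(400+K_1)$ segments, all in the direction of its layer. This is a $K$-sketch with $X'=X$. Enclosing each segment in a sufficiently thin triangle gives the planar realization.

#### Uniform samples

A union bound over all $U$ is too expensive, because there are far more ranges than samples. We therefore compress each $f_{i,a}$ to a few Fourier coefficients.

Put $J=\lceil\sqrt B\rceil\le N$ and $\theta=J^{-1/6}=O(N^{-\delta/24})$. Let $\mathcal V$ be the set of vectors $v\in\mathbb C^q$ with $\|v\|_3\le2$ that have at most $J$ nonzero entries, with real and imaginary parts in $\frac1J\mathbb Z$. Then
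$$|\mathcal V|\le\bigl(q(4J+1)^2\bigr)^J=\exp(O(J\log N)).$$

**Claim 8.** *If $0\le f\le\nu_{i,a}$, then $\|\hat f\|_3\le2$, and $\|\hat f-v\|_3\le3\theta$ for some $v\in\mathcal V$.*

*Proof.* We use the Tomas–Stein argument, as in [Gre05]. Write $\nu=\nu_{i,a}$, and let $\Lambda$ index the $N^7$ largest coefficients of $f$ in absolute value. Put
$$W=\sum_{\xi\in\Lambda}|\hat f(\xi)|^2,\qquad \phi(y)=\sum_{\xi\in\Lambda}\hat f(\xi)\omega^{\xi y}.$$
Expanding $|\phi|^2$ and using (2) gives
$$\mathbb E\,\nu|\phi|^2\le W+\zeta\Bigl(\sum_{\xi\in\Lambda}|\hat f(\xi)|\Bigr)^2\le(1+\zeta|\Lambda|)W=2W.$$
Since $W=\mathbb E f\bar\phi$, Cauchy–Schwarz gives $W^2\le\mathbb E\nu\cdot\mathbb E\,\nu|\phi|^2\le2(1+\zeta)W$. Thus $W\le3$, and the $l$-th largest coefficient has absolute value at most $\sqrt{3/l}$ for $l\le N^7$.

By (3), the coefficients outside $\Lambda$ contribute at most $\sqrt{3/N^7}\cdot2N^2\le1/N$ to $\|\hat f\|_3^3$. Hence $\|\hat f\|_3^3\le3\sqrt3+1/N\le8$. All coefficients other than the $J$ largest contribute at most
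$$3\sqrt{3/J}+1/N\le8/\sqrt J=(2\theta)^3.$$
Keep the $J$ largest, and round their real and imaginary parts towards zero to multiples of $1/J$. Rounding adds an error of at most $\sqrt2J^{-2/3}\le\theta$. ∎

The pairs $(a^j,\beta_j)$ are independent and uniform, and independent of the sets $A_{i,a}$. Fix $v\in\mathcal V^{3N}$. Then the $Z_j(v)$ are independent, and $|Z_j(v)|\le8$ by Hölder's inequality. Their common mean is
$$\pi(v)=\prod_{i=1}^3\frac1N\sum_a v_{i,a}(0).$$
By Hoeffding's inequality, their average differs from $\pi(v)$ by more than $\theta$ with probability at most
$$4e^{-M\theta^2/512}=\exp(-\Omega(NB^{5/6})).$$
There are $\exp(O(NB^{1/2}\log N))$ choices of $v$. So with probability $1-o(1)$, the difference is at most $\theta$ for all of them.

Now take any $U$, and approximate each $\hat f_{i,a}$ as in Claim 8. Replacing one factor at a time changes each $Z_j$, and also $\pi$, by at most $3\cdot3\theta\cdot4=36\theta$. Since $\pi(\hat f)=\prod_i|U_i|/(\rho qN)$, equation (4) gives
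$$\left|\frac{n(U)}{M\rho^3q^2}-\prod_{i=1}^3\frac{|U_i|}{\rho qN}\right|\le73\theta .$$
Together with (5) and $|\mathcal S_i|=(1\pm\zeta)\rho qN$, this is the mixing inequality with $\tau=O(\theta)$.

Finally, an element of a given range is determined by $j$ and one further coordinate. So the range has at most $2M\rho q=O(n/N^{16})$ elements. This completes the proof of Lemma 7. ∎

## Appendix: Proofs of Proposition 3 and the Corollaries

### A.1 Proof of Proposition 3

For each $i$, fix a linear order of $X$ in which the ranges of $\mathcal S_i$ are intervals. Fix $t$ balanced part sizes, and build a binary tree as follows. A node responsible for $t'>1$ of these sizes gives $\lfloor t'/2\rfloor$ of them to one child and the rest to the other. It splits its elements accordingly into a prefix and a suffix of one of the orders. The levels of the tree use the $k$ orders cyclically.

A prefix of the $i$-th order crosses at most one child of a node split by that order. So it crosses at most $2^{l-\lfloor l/k\rfloor}$ nodes of depth $l$. The leaves have depth $\lceil\log_2t\rceil$ or one less, so the prefix crosses $O(t^{1-1/k})$ leaves. A range is the difference of two prefixes, and every leaf that it crosses is crossed by one of them. ∎

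### A.2 Proof of Corollary 4

Take $t=\lfloor n^\alpha\rfloor$, and recall that $m\le n$. The first bound is $o(t^{2/3})$, so Theorem 1 applies. For the second, choose $p$ with $1/(p+1)<\varepsilon$. Then $t^{1-\varepsilon}(mn)^{o(1)}=o(t^{1-1/(p+1)})$, so Theorem 2 applies. ∎

### A.3 Proof of Corollary 5

We use the distinguisher of Section 4, now accepting when the algorithm returns a $(1/r)$-cutting with fewer than $r^3/2$ cells. It suffices to show that, in the uniform case of Lemma 7, no such cutting exists.

Here $r^3\le n^\alpha\le1/(4\tau)$. Let $P$ be a cell with more than $\tau n$ elements, and define $U_i$ and $\mu_i$ as in Section 4.3. All ranges that meet $P$ cross it, so $\sum_i|U_i|\le m/r$. The layers have size $(1\pm o(1))m/3$, so $\prod_i\mu_i\le(1+o(1))r^{-3}$.

By mixing, $|P|\le\bigl((1+o(1))r^{-3}+\tau\bigr)n\le2n/r^3$. Cells with at most $\tau n$ elements satisfy this bound too. Hence there are at least $r^3/2$ cells. ∎
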